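\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\MS}{\Delta}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\FILL}{\mathrm{FILL}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\val}{\mathrm{val}}

\title{Finding Optimal Triangulations Is Hard on Every Graph Class\\ with Exponentially Many Minimal Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The framework of Bouchitt\'e and Todinca finds optimal triangulations in polynomial time on every graph class with polynomially many minimal separators. We prove a converse: weighted minimum fill-in is hard on \emph{every} class with exponentially many minimal separators. On such a class the problem has no linear programming formulations of quasi-polynomial size, and a polynomial-time algorithm would give quasi-polynomial size circuits for vertex cover on infinitely many input sizes. The class need not have any closure property. It follows that on a class defined by finitely many forbidden induced subgraphs, the problem has formulations of polynomial size if and only if the number of minimal separators is polynomial.

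For optimization over minimal triangulations with weights of both signs, we give a lower bound for every graph. If an $n$-vertex graph has $n^d$ minimal separators, then the polytope of its minimal triangulations has extension complexity between $2^{d^{\Omega(1)}}$ and $n^{O(d)}$, once $d$ exceeds a constant.

\medskip\noindent\textbf{Keywords:} Minimal separators, Potential maximal cliques, Minimum fill-in, Feral graph classes, Extended formulations
\end{abstract}

\section{Introduction}

A \emph{triangulation} of a graph $G$ is obtained by adding \emph{fill-edges} until no induced cycle of length four or more remains. In \emph{weighted minimum fill-in}, each non-edge of $G$ has a non-negative weight, and the task is to find a triangulation whose fill-edges have the least total weight. Special cases include minimum fill-in, chordal sandwich, and perfect phylogeny~\cite{Gysel}.

Let $\MS(G)$ be the set of minimal separators of $G$. Dynamic programming over potential maximal cliques solves this problem in time polynomial in $|\MS(G)|$ and the number $n$ of vertices~\cite{BT01,BT02,Gysel}. Bounds on $|\MS(G)|$ therefore turn into algorithms. Korhonen~\cite{Kor} showed that an edge clique cover of size $\mathtt{cc}$ allows at most $2^{\mathtt{cc}}$ minimal separators and $3^{\mathtt{cc}}$ potential maximal cliques. Fomin et al.~\cite{FLMT} gave bounds in terms of vertex cover and modular width. Both articles ask for further parameterizations, and Korhonen also asks for lower bounds.

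We study the question behind these: are many minimal separators an obstacle for the problem, or only for the method? For treewidth they are only an obstacle for the method. Two vertices joined by $k$ paths of length three have more than $2^k$ minimal separators, but treewidth two. We show that for weighted minimum fill-in, exponentially many minimal separators make the problem itself hard, however they arise.

\subsection{Techniques}

Graphs with exponentially many minimal separators come in two known forms. In a \emph{creature}~\cite{ACD}, the vertices of a separator can be moved independently across a matching. In the \emph{twisted ladders} of Gartland and Lokshtanov~\cite{GL1}, a single move disconnects one side, and both sides must be rerouted together. We show that, with a quantitative loss, one of two such structures is always present.

If there is no large creature, we certify each minimal separator by two connected sets of small degree. A container argument places many of these certificates in one sparse induced subgraph, which we cut into small cells. The certificates can then be rerouted independently in many cells. A lemma on words arranges some of these cells in the same order along both sides.

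Creatures encode vertex cover directly. In the second structure a triangulation may cut across the ladder and avoid all the large separators. We prevent this by tying the cells together in nested pairs.

\subsection{Contributions}

A graph class is \emph{tame} if its graphs have $n^{O(1)}$ minimal separators. It is \emph{feral} if, for some $\varepsilon>0$, it contains arbitrarily large graphs with at least $2^{\varepsilon n}$ minimal separators.

Let $\MT(G)$ be the convex hull of the indicator vectors of the fill-edge sets of the inclusion-minimal triangulations of $G$. Let $\FILL(G)$ be the sum of $\MT(G)$ and the non-negative orthant. Weighted minimum fill-in is linear minimization over $\FILL(G)$. The \emph{extension complexity} $\xc(P)$ of a polyhedron $P$ is the least number of inequalities in a linear system whose solution set projects onto $P$.

\paragraph{Weighted minimum fill-in.}
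Our main result is the following.

\begin{theorem}\label{thm:feral}
Let $\mathcal G$ be a feral class of graphs.
\begin{enumerate}
\item There are arbitrarily large graphs $G\in\mathcal G$ with $\xc(\FILL(G))\ge 2^{2^{\Omega((\log n)^{1/3})}}$.
\item If weighted minimum fill-in is solvable in polynomial time on $\mathcal G$, then vertex cover on $k$-vertex graphs has circuits of size $2^{O(\log^3k)}$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

The first bound exceeds every quasi-polynomial in $n$. The second statement is non-uniform because an arbitrary class need not be decidable or contain graphs of every size.

Every class defined by finitely many forbidden induced subgraphs is tame or feral~\cite{GJL,GL1}. With the known upper bound, recalled in Proposition~\ref{pro:upper}, we obtain a dichotomy.

\begin{corollary}
Let $\mathcal G$ be defined by finitely many forbidden induced subgraphs. The polyhedra $\FILL(G)$ for $G\in\mathcal G$ have polynomial extension complexity if and only if $\mathcal G$ is tame. Unless vertex cover has quasi-polynomial size circuits for infinitely many input sizes, weighted minimum fill-in is polynomial-time solvable on $\mathcal G$ if and only if $\mathcal G$ is tame.
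\end{corollary}

\paragraph{Weights of both signs.}
The dynamic programming of~\cite{BT01} optimizes any linear function over $\MT(G)$. For this task we need no assumption of exponential growth.

\begin{theorem}\label{thm:all}
There are constants $c,d_0>0$ such that every $n$-vertex graph $G$ with $|\MS(G)|=n^d$ and $d\ge d_0$ satisfies
$$2^{d^{c}}\le\xc(\MT(G))\le n^{O(d)}.$$
\end{theorem}

\begin{corollary}
On any graph class, $\xc(\MT(G))$ is quasi-polynomially bounded if and only if $|\MS(G)|$ is quasi-polynomially bounded.
\end{corollary}

\subsection{Related Work}

Yannakakis~\cite{Yan81} proved that minimum fill-in is NP-hard, using graphs that consist of two cliques. Cao and Sandeep~\cite{CS} gave a reduction from vertex cover. These reductions construct their own graphs, whereas we must use whichever graph the class provides. In this respect our results resemble lower bounds for arbitrary graphs of large treewidth~\cite{KorDP,Marx}.

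Creatures were introduced by Abrishami et al.~\cite{ACD}. Gartland and Lokshtanov~\cite{GL1} found creature-free feral classes. They later showed that excluding creatures and a second structure, called a critter, gives a quasi-polynomial bound on the number of minimal separators~\cite{GL2}. Our switchboards are modeled on their twisted ladders and critters. We give a separate structural proof because the reduction needs an explicit size bound and a particular ordering.

Private neighbors of minimal dominating sets, and traces of separators on a neighborhood, are tools from~\cite{GJL,GL1}. In particular, the dense case of Lemma~\ref{lem:shatter} follows an argument of~\cite{GL1}. Our container argument adapts that of Kleitman and Winston~\cite{KW}.

\subsection{Organization of the Article}

Section~\ref{sec:pre} contains definitions and known results. Section~\ref{sec:structure} finds the two structures. Section~\ref{sec:reduction} uses them to encode vertex cover and proves Theorem~\ref{thm:feral}. Section~\ref{sec:signed} proves Theorem~\ref{thm:all}. Section~\ref{sec:conclusion} lists open problems.

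\section{Preliminaries}\label{sec:pre}

\subsection{Notation on Graphs}

Graphs are finite and simple, logarithms are binary, and $[k]=\{1,\dots,k\}$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. A set is \emph{connected} if it is non-empty and induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

A component $C$ of $G\setminus S$ is \emph{full} if $N(C)=S$. The set $S$ is a \emph{minimal $a,b$-separator} if $a$ and $b$ lie in distinct full components. It is a \emph{minimal separator} if this holds for some $a,b$.

\begin{definition}[\cite{ACD}]
A \emph{$k$-creature} consists of disjoint sets $A$, $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$, and $B$ such that
\begin{enumerate}
\item $A$ and $B$ are connected, $X\subseteq N(A)$, and $Y\subseteq N(B)$,
\item $A$ is anticomplete to $Y\cup B$, and $B$ is anticomplete to $X$, and
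\item $x_iy_j$ is an edge if and only if $i=j$.
\end{enumerate}
\end{definition}

\subsection{Triangulations}

Turning the bags of a tree decomposition into cliques gives a triangulation. In a chordal graph, the common neighbors of two anticomplete connected sets form a clique. A triangulation of an induced subgraph extends to the whole graph by making the remaining vertices universal. We also use the following.

\begin{proposition}[\cite{PS}]\label{pro:saturate}
If $G'$ is obtained from $G$ by making a minimal separator a clique, then every minimal triangulation of $G'$ is a minimal triangulation of $G$.
\end{proposition}

\subsection{Extended Formulations}

Extension complexity does not increase when passing to a face or a linear image. Any matrix of slacks of valid inequalities at points of a polytope $P$ has non-negative rank at most $\xc(P)+1$~\cite{Yan91}.

\begin{proposition}[\cite{FMP}]\label{pro:vc}
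For every $k$ there is a $k$-vertex graph whose stable set polytope, and hence whose vertex cover polytope, has extension complexity $2^{\Omega(\sqrt k)}$.
\end{proposition}

\begin{proposition}[from~\cite{BT01,BT02,MRC}]\label{pro:upper}
Both $\MT(G)$ and $\FILL(G)$ have extension complexity polynomial in $n$ and $|\MS(G)|$.
\end{proposition}

We recall why. The minimal triangulations of a connected graph are exactly the outputs of the following recursion~\cite{BT01}. First choose a potential maximal clique $\Omega$, and continue in each component of $G\setminus\Omega$. In a component $C$, choose a potential maximal clique with $N(C)\subsetneq\Omega\subseteq C\cup N(C)$, and continue in each component of $G[C\setminus\Omega]$. A step creates the missing edges of $\Omega$ that are not inside $N(C)$, and each fill-edge is created once.

The number of possible steps is polynomial in $n$ and $|\MS(G)|$~\cite{BT02}. Give each step a non-negative variable, let the initial steps sum to one, and require flow conservation at each $C$. As the recursion is acyclic, a solution gives the expected numbers of uses of the steps in a random run. Hence the solutions project onto $\MT(G)$.

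\section{The Structure of Graphs with Many Minimal Separators}\label{sec:structure}

Our second structure has $2k$ parts, each of which routes two connected sets in one of two ways. Put $I_k=\{-k,\dots,-1,1,\dots,k\}$.

\begin{definition}
A \emph{$k$-switchboard} consists of disjoint sets $A_0$, $B_0$, and $C_j$ for $j\in I_k$, vertices $a\in A_0$ and $b\in B_0$, and sets $A_j^\alpha,B_j^\alpha\subseteq C_j$ for $\alpha\in\{0,1\}$. For $x\in\{0,1\}^{I_k}$ write
$$A(x)=A_0\cup\bigcup_j A_j^{x_j},\qquad B(x)=B_0\cup\bigcup_j B_j^{x_j}.$$
We require the following.
\begin{enumerate}
\item[(S1)] The \emph{switches} $C_j$ are connected and pairwise anticomplete, and $C_j=A_j^0\cup B_j^0\cup A_j^1\cup B_j^1$.
\item[(S2)] For every $x$, the sets $A(x)$ and $B(x)$ are connected and anticomplete.
\item[(S3)] For every $x$ and $j$, there are paths from $a$ to $C_j$ in $A(x)$ and from $b$ to $C_j$ in $B(x)$ that meet no other switch $C_i$ with $|i|\ge|j|$.
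\end{enumerate}
\end{definition}

The goal of this section is the next lemma.

\begin{lemma}\label{lem:structure}
There is a constant $\gamma>0$ such that the following holds for all large $n$, with $k=\lceil2^{\gamma(\log n)^{1/3}}\rceil$. Every $n$-vertex graph with at least $2^{n/k}$ minimal separators contains a $k$-creature or a $k$-switchboard.
\end{lemma}

\subsection{Sparse Certificates}

We start by replacing the two sides of a separator with sets of small degree.

\begin{lemma}\label{lem:certificate}
Let $k\ge2$, let $G$ have no $k$-creature, and let $S\in\MS(G)$. There are anticomplete connected sets $A,B$, lying in distinct components of $G\setminus S$, such that $S=N(A)\cap N(B)$ and $G[A\cup B]$ has maximum degree less than $k$.
\end{lemma}
\begin{proof}
In two full components of $S$, take inclusion-minimal connected sets $A$ and $B$ whose neighborhoods contain $S$. Their common neighbors are exactly $S$.

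Suppose that $G[A]$ has a vertex of degree at least $k$. A spanning tree containing all edges at this vertex has a set $X$ of $k$ leaves, and $A\setminus X$ is connected. By minimality, each $x\in X$ is the only neighbor in $A$ of some $y_x\in S$. Then $A\setminus X$, $X$, $\{y_x:x\in X\}$, and $B$ form a $k$-creature. The case of $B$ is symmetric.
\end{proof}

We call $(A,B)$ a \emph{certificate} of $S$. The next lemma places all certificates in a small number of sparse containers.

\begin{lemma}\label{lem:container}
Let $G$ be an $n$-vertex graph and let $k,D\ge1$. To each $W\subseteq V(G)$ inducing maximum degree less than $k$, one can assign sets $F$ and $R$ such that
$$W\subseteq F\cup R,\qquad |F|\le kn/D,$$
the graph $G[R]$ has maximum degree at most $D$, and $R$ is determined by $F$.
\end{lemma}
\begin{proof}
Fix an order of the vertices, and start with $F=\emptyset$ and $R=V(G)$. While $G[R]$ has a vertex of degree more than $D$, remove the first such vertex $v$ from $R$. If $v\in W$, also add $v$ to $F$ and remove from $R$ every vertex with at least $k$ neighbors in $F$. These latter vertices are not in $W$, because $F\subseteq W$.

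Each addition to $F$ gives more than $D$ vertices of $R$ a new neighbor in $F$. A vertex gains at most $k$ such neighbors while it is in $R$, so $|F|\le kn/D$. The process can be replayed from the final set $F$, since a selected vertex is in $W$ exactly when it is in $F$.
\end{proof}

Without a creature, a container can be cut into small components.

\begin{lemma}\label{lem:fragment}
Let $J$ have maximum degree at most $D\ge1$ and no $k$-creature. For every $m\ge1$ there is a set of at most $kD^2|V(J)|/m$ vertices whose removal leaves components of size at most $m$.
\end{lemma}
\begin{proof}
We may assume that $J$ is connected. Let $V_0,V_1,\dots$ be the breadth-first layers from a vertex. Call a component $C$ of $J[V_i\cup V_{i+1}\cup\cdots]$ a \emph{branch}, and call $C\cap V_i$ its \emph{top}. The branches form a laminar family, and only the top of a branch has neighbors outside it.

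Every top has at most $kD^2$ vertices. For $i\le2$ this follows from the degree bound. For $i\ge3$, take a minimal $X\subseteq V_{i-2}$ dominating $N(C)\subseteq V_{i-1}$. Choose a private neighbor in $N(C)$ for each vertex of $X$, and let $Y$ be the set of these neighbors. Then $V_0\cup\dots\cup V_{i-3}$, $X$, $Y$, and $C$ form a creature. Hence $|X|<k$, which gives $|N(C)|\le kD$ and $|C\cap V_i|\le kD^2$.

Repeatedly choose a minimal branch containing more than $m$ unmarked vertices, delete its top, and mark all its vertices. There are at most $|V(J)|/m$ rounds. A component that remains is contained either in the vertices that were never marked, or in the part of one child branch marked in a single round. Each of these sets has size at most $m$.
\end{proof}

\subsection{Ordering the Switches}

A certificate may pass through the same switch many times. The following lemma untangles these visits. A \emph{factor} of a word is a contiguous subword. The \emph{span} of a letter in a factor is the interval from its first occurrence to its last.

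\begin{lemma}\label{lem:words}
Let $s,\mu,h$ be positive integers. Suppose that a word has at least $(4s\mu)^h$ distinct letters, each occurring at most $\mu$ times and fewer than $2^h$ times. Then some factor contains $s$ letters whose spans in that factor are pairwise disjoint.
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=1$ each letter occurs once. For $h>1$, erase letters until exactly $K=(4s\mu)^h$ remain. Cut the resulting word into at most $2s\mu$ blocks of length at most $K/(2s)$.

If at least $K/2$ letters are each confined to one block, they occupy at least $s$ blocks. We choose one such letter from each of $s$ blocks.

Otherwise more than $K/2$ letters occur in at least two blocks. Assign each of them to a block in which it occurs at least once and fewer than $2^{h-1}$ times. Some block receives at least $K/(4s\mu)$ letters. Apply induction to this block with all other letters erased.
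\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Suppose that $G$ has no $k$-creature. Set $D=k^4$ and $m=k^{12}$.

\emph{Types.}
For each minimal separator fix a certificate $(A,B)$, put $W=A\cup B$, and take $F,R$ from Lemma~\ref{lem:container}. Let $Z$ be the union of $F$, the set given by Lemma~\ref{lem:fragment} for $G[R]$, one vertex of $A$, and one vertex of $B$. Then $|Z|\le2n/k^3+2$.

Call the components of $G[R\setminus Z]$ \emph{cells}. They have at most $m$ vertices. Call the components of $G[W\setminus Z]$ \emph{passes}, and call their vertices that have a neighbor in $W\cap Z$ \emph{terminals}. Each pass lies in one cell. It contains a terminal because $A$ and $B$ are connected and meet $Z$.

The \emph{type} of a certificate records
\begin{itemize}
\item the sets $F$, $Z$, $A\cap Z$, and $B\cap Z$,
\item the neighbors in $W$ of each vertex of $W\cap Z$, and
\item the partition of the terminals by passes.
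\end{itemize}
There are at most $k|Z|$ terminals. Thus the number of types is $2^{O(n\log n/k^2)}$, which is at most $2^{n/(2k)}$ for large $n$. Fix a family $\mathcal F$ of at least $2^{n/(2k)}$ certificates of one type. They have the same cells. Their passes correspond to each other through their terminal sets. Corresponding passes are on the same side and have the same neighbors in $W\cap Z$.

\emph{Many switches.}
For two members $(A^0,B^0)$ and $(A^1,B^1)$ of $\mathcal F$, put $A^*=A^0\cup A^1$ and $B^*=B^0\cup B^1$. Call a component of $G[(A^*\cup B^*)\setminus Z]$ \emph{mixed} if it meets both $A^*$ and $B^*$.

We claim that distinct members have a mixed component. Suppose not. Then $A^*$ and $B^*$ are anticomplete, since a vertex of $Z$ is on the same side in both certificates. Let $S^0,S^1$ be the two separators. The connected set $A^1$ meets $A^0$ and avoids $N(B^0)\supseteq S^0$. It therefore lies in the component of $G\setminus S^0$ that contains $A^0$. Similarly $B^1$ lies in the component that contains $B^0$. Hence $S^1=N(A^1)\cap N(B^1)\subseteq S^0$. By symmetry $S^0=S^1$, a contradiction.

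Call a cell \emph{active} if it contains a mixed component of some two members. These two members differ on that cell. By the claim, a member is determined by its restrictions to the active cells. If there are $K$ active cells, then $3^{mK}\ge2^{n/(2k)}$, so $K\ge n/(4k^{13})$.

In each active cell $j$, fix two members and a mixed component $C_j$ of them. Let $A_j^\alpha,B_j^\alpha$ be their restrictions to $C_j$. These sets satisfy (S1). Corresponding passes share a terminal, so $C_j$ contains a pass of one member if and only if it contains the corresponding pass of the other. In particular, $C_j$ contains passes of both sides in each member.

For a binary vector $x$ indexed by the active cells, build a pair of sets as follows. Use the common sides on $Z$. In an active cell $j$, use member $x_j$ inside $C_j$ and member $0$ in the rest of the cell. In the other cells use any fixed member. Each terminal class is now represented by one pass, and these passes are pairwise anticomplete. After contracting the passes, the induced graph is the same for every $x$ and for every member of $\mathcal F$. It has two components, which we denote by $\widehat A$ and $\widehat B$. This proves (S2).

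\emph{A common order.}
Walk around a spanning tree of $\widehat A$, starting in $Z$, and write the letter $j$ at each visit to a pass in $C_j$. Do the same for $\widehat B$. Every active cell appears in both words. It appears at most $\mu=km$ times in each, since $C_j$ has at most $m$ terminals and each has fewer than $k$ neighbors in $W\cap Z$.

Put $h=\lfloor\log\mu\rfloor+1$, $s_B=4k^2$, and $s_A=(4s_B\mu)^h$. Then
$$\log\bigl((4s_A\mu)^h\bigr)=O(\log^3k)=O(\gamma^3\log n).$$
For a small enough constant $\gamma$, we therefore have $K\ge(4s_A\mu)^h$. Lemma~\ref{lem:words} gives $s_A$ letters with disjoint spans in a factor of the first word. Among them, it gives $s_B$ letters with disjoint spans in a factor of the second word. By the Erd\H{o}s--Szekeres theorem, $2k$ of these occur in the same order in both factors, after possibly reversing the second walk. Number them by $I_k$ in this order.

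Fix all other coordinates of $x$ to $0$, and let $A_0,B_0$ be the parts of the two sides outside the selected switches. Since passes are non-adjacent, the first walk visits a vertex $a\in Z$ between the spans of $-1$ and $1$. Choose $b$ from the second walk in the same way. Starting at $a$ or $b$ and following the walk toward the span of $j$, we reach $C_j$ after meeting only selected switches $C_i$ with $|i|<|j|$. For any $x$, expanding the contracted passes gives the paths required by (S3).
\end{proof}

\section{Hardness of Weighted Minimum Fill-In}\label{sec:reduction}

We handle both structures through one definition. A linear form on the non-edges of $G$ is evaluated at a triangulation by summing over its fill-edges.

\begin{definition}
A graph $G$ \emph{simulates} a graph $\Gamma$ on $[k]$ if there are a set of \emph{forbidden} non-edges of $G$ and linear forms $c_1,\dots,c_k$ with non-negative coefficients such that
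\begin{enumerate}
\item[(i)] for every triangulation $H$ with no forbidden edge, $\{t:c_t(H)\ge1\}$ is a vertex cover of $\Gamma$, and
\item[(ii)] for every vertex cover $K$ of $\Gamma$, some triangulation $H$ with no forbidden edge has $c_t(H)=1$ for $t\in K$ and $c_t(H)=0$ for $t\notin K$.
\end{enumerate}
\end{definition}

In the next two proofs, all forbidden pairs and non-zero coefficients lie inside the given structure. We may thus assume that the structure contains all vertices of $G$, since the other vertices can be made universal. The first proof uses the relation between two-clique graphs and linear orders that underlies~\cite{Yan81}.

\begin{lemma}\label{lem:creature}
A graph with a $2k$-creature simulates every graph $\Gamma$ on $[k]$.
\end{lemma}
\begin{proof}
Index the matching of the creature by $t$ and $t'$ for $t\in[k]$. Forbid all pairs between $A$ and $Y\cup B$, and all pairs between $X$ and $B$. For each edge $st$ of $\Gamma$, also forbid $x_{s'}y_t$ and $x_{t'}y_s$. Let $c_t$ be the indicator of the pair $x_ty_{t'}$.

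Let $H$ be a triangulation with no forbidden edge. The connected sets $A$ and $Y\cup B$ are anticomplete in $H$, so $X$ is a clique. Symmetrically $Y$ is a clique. For an edge $st$ of $\Gamma$, the cycle $x_sy_sy_{t'}x_{t'}$ must have the chord $x_sy_{t'}$. Likewise $x_ty_{s'}$ is an edge. The cycle $x_sy_{t'}y_{s'}x_t$ then has one of the chords $x_sy_{s'}$ and $x_ty_{t'}$. This proves (i).

For (ii), order the indices in four consecutive groups:
$$\{t':t\in K\},\qquad\{t:t\notin K\},\qquad\{t':t\notin K\},\qquad\{t:t\in K\}.$$
Take the path decomposition that starts with $A\cup X$, has the bag $\{x_i:i\ge\ell\}\cup\{y_j:j\le\ell\}$ for each index $\ell$ in order, and ends with $Y\cup B$. Its triangulation contains $x_iy_j$ exactly when $j\le i$. Thus it contains $x_ty_{t'}$ exactly when $t\in K$. It contains $x_{s'}y_t$ only when $s,t\notin K$, and such a pair is not forbidden.
\end{proof}

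\begin{lemma}\label{lem:switchboard}
A graph with a $k$-switchboard simulates every graph $\Gamma$ on $[k]$.
\end{lemma}
\begin{proof}
Let $P_j^\alpha=C_j\setminus(A_j^\alpha\cup B_j^\alpha)$. By (S1), the sets $P_j^0$ and $P_j^1$ are disjoint. Call a subset of $P_j^\alpha$ an \emph{$\alpha$-cut} if it meets every path from $A_0\cup A_j^\alpha$ to $B_0\cup B_j^\alpha$ whose interior lies in $P_j^\alpha$. By (S2), $P_j^\alpha$ itself is an $\alpha$-cut. The empty set is not one, because $C_j$ is connected and (S3) makes $A_j^\alpha$ and $B_j^\alpha$ non-empty. Fix a smallest $\alpha$-cut $Q_j^\alpha$.

We forbid the pairs
\begin{enumerate}
\item[(F1)] between $A_0$ and $B_0$,
\item[(F2)] between $C_i\setminus(P_i^0\cup P_i^1)$ and $C_j$, for $i\ne j$,
\item[(F3)] between $P_j^0$ and $P_{-j}^1$, for $j\in I_k$, and
\item[(F4)] between $P_s^0$ and $P_t^0$, for each edge $st$ of $\Gamma$.
\end{enumerate}
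All of these are non-edges of $G$. Let $c_t(H)$ be the number of edges of $H$ between $P_t^1$ and $P_{-t}^1$, divided by $|Q_t^1||Q_{-t}^1|$.

To prove (i), let $H$ be a triangulation with no forbidden edge. Let $A^+$ be the component of $H[A_0]$ containing $a$. By (F1), all neighbors of $A^+$ in $H$ lie in the switches. Let $B^+$ be the component of $H\setminus N_H(A^+)$ containing $b$, and put $T=N_H(B^+)$. Then $T$ lies in the switches and separates $a$ from $b$. Every vertex of $T$ has neighbors in both $A^+$ and $B^+$, so $T$ is a clique of $H$.

We show by induction on $t$ that $T$ meets both $C_t$ and $C_{-t}$, and that for some value $x_t=x_{-t}$,
$$T\cap C_t\subseteq P_t^{x_t}\qquad\text{and}\qquad T\cap C_{-t}\subseteq P_{-t}^{x_t}.$$
Extend the values found for smaller indices arbitrarily to a vector $x$. The paths of (S3) from $a$ and $b$ to $C_t$ avoid $T$ outside $C_t$. Since $C_t$ is connected and $T$ separates $a$ from $b$, the set $T$ meets $C_t$. For the same reason it meets $C_{-t}$. As $T$ is a clique, (F2) puts each of its vertices in these two switches in a set $P_{\pm t}^\alpha$. By (F3), all of them have the same $\alpha$. This completes the induction.

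For the resulting vector $x$, the set $T$ avoids the connected sets $A(x)$ and $B(x)$, and hence separates them. Thus each $T\cap C_j$ is an $x_j$-cut. If $x_t=1$, the clique $T$ shows that $c_t(H)\ge1$. By (F4), no edge $st$ of $\Gamma$ has $x_s=x_t=0$. This proves (i).

To prove (ii), set $x_t=x_{-t}=1$ for $t\in K$ and $x_t=x_{-t}=0$ otherwise. Write $Q_j=Q_j^{x_j}$ and $Q=\bigcup_jQ_j$. Any path from $A(x)$ to $B(x)$ has a subpath between these sets whose interior avoids both. By (S1), this interior lies in a single set $P_j^{x_j}$, and the ends lie in no other switch. The subpath therefore meets $Q_j$, so $Q$ separates $A(x)$ from $B(x)$.

Let $L$ be the component of $G\setminus Q$ containing $A(x)$. Take two adjacent bags $A_0\cup Q$ and $B_0\cup Q$. For each $j$, attach the leaf bag $A_0\cup Q_j\cup(C_j\cap L)$ to the first, and the leaf bag $B_0\cup(C_j\setminus L)$ to the second. This is a tree decomposition. Its triangulation has no edge between $A_0$ and $B_0$, and its edges between distinct switches $C_i,C_j$ are exactly those between $Q_i$ and $Q_j$. It has no forbidden edge, and the forms $c_t$ take the required values.
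\end{proof}

\begin{lemma}\label{lem:xc}
If $G$ simulates every graph on $[k]$, then $\MT(G)$ and $\FILL(G)$ have extension complexity at least $2^{\Omega(\sqrt k)}-2k$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph of Proposition~\ref{pro:vc}. In either polyhedron, take the face on which the forbidden coordinates are zero. Map it to $\mathbb R^k$ by $(c_1,\dots,c_k)$, and add the non-negative orthant. By (i), each point of the result dominates a convex combination of vertex covers. By (ii), applied with a minimal triangulation contained in $H$, the result contains every vertex cover. Bounding all coordinates by one therefore gives the vertex cover polytope of $\Gamma$. We have added $2k$ inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feral}]
A feral class contains arbitrarily large graphs $G$ satisfying the hypothesis of Lemma~\ref{lem:structure}. By Lemmas~\ref{lem:creature} and~\ref{lem:switchboard}, each of them simulates all graphs on $k$ vertices for some $k=2^{\Omega((\log n)^{1/3})}$. Lemma~\ref{lem:xc} gives the first statement.

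For the second statement, build $G$ and its creature or switchboard into a circuit. On input $\Gamma$, use the coefficients of $c_1+\dots+c_k$ as weights, and add $k+1$ to the weight of every forbidden pair. These weights are rationals with $O(\log n)$ bits. By (i) and (ii), the weighted minimum fill-in equals the size of a minimum vertex cover of $\Gamma$. A polynomial-time algorithm thus gives a circuit of size $n^{O(1)}=2^{O(\log^3k)}$.
\end{proof}

\section{Weights of Both Signs on Arbitrary Graphs}\label{sec:signed}

A family of sets \emph{shatters} $U$ if every subset of $U$ is the intersection of $U$ with a member. Shattering replaces the density assumption of Section~\ref{sec:structure}.

\begin{lemma}\label{lem:shatter}
Let $k\ge2$. If the minimal $a,b$-separators of $G$ shatter a set of $2k^2$ vertices, then $G$ has a $k$-creature or they shatter an independent set of size $k$.
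\end{lemma}
\begin{proof}
Let $U$ be the shattered set. If all degrees in $G[U]$ are less than $2k$, then $U$ has an independent subset of size $k$. Otherwise, let $v\in U$ have a set $U'$ of $2k$ neighbors in $U$.

For each $u\in U'$, take a minimal $a,b$-separator $S_u$ with $S_u\cap U=\{u\}$. The component of $G\setminus S_u$ containing $v$ contains $U'\setminus\{u\}$, and it misses $a$ or $b$. By symmetry, it misses $b$ for all $u$ in some set $X\subseteq U'$ of size $k$. Since $k\ge2$, the set $\{b\}$ is anticomplete to $X\cup\{v\}$.

For $u\in X$, take a shortest path $u,y_u,\dots,b$ whose vertices after $u$ lie in the full component of $S_u$ containing $b$. The only neighbor of $y_u$ in $X\cup\{v\}$ is $u$, and the vertices after $y_u$ have no neighbor there. Let $B$ be the union of the parts of these paths after $y_u$. It is connected through $b$. Hence $\{v\}$, $X$, $\{y_u:u\in X\}$, and $B$ form a $k$-creature.
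\end{proof}

\begin{lemma}\label{lem:cliques}
Suppose that $\MS(G)$ shatters an independent set $U$. For each $P\subseteq U$ there is a minimal triangulation $H$ such that $H[U]$ consists of a clique on $P$ and isolated vertices.
\end{lemma}
\begin{proof}
Take $S\in\MS(G)$ with $S\cap U=P$, and obtain $G'$ by making $S$ a clique. Making all vertices outside $U\setminus P$ a clique gives a split graph, which is a triangulation of $G'$. Take a minimal triangulation of $G'$ inside it and apply Proposition~\ref{pro:saturate}.
\end{proof}

We have no control over the other minimal triangulations beyond the fact that they induce chordal graphs on $U$. We therefore need a lower bound that tolerates all chordal graphs. We derive it from two known results.

For a non-negative function $f$ on $\{0,1\}^t$, let $\deg f$ be its degree as a multilinear polynomial. Let $\deg_+f$ be the least $r$ such that $f$ is a non-negative combination of conjunctions of at most $r$ literals.

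\begin{proposition}[\cite{KMR}]\label{pro:lifting}
There is a constant $\delta>0$ such that, for all large $t$, there are an integer $\ell=\Theta(\log t)$ and a function $g:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$ with the following property. For every non-negative $f$ on $\{0,1\}^t$ with mean one, the matrix
$$M(\alpha,\beta)=f\bigl(g(\alpha_1,\beta_1),\dots,g(\alpha_t,\beta_t)\bigr)$$
has non-negative rank at least $2^{\delta\ell(\deg_+(f+1/t)-8\deg f)}$.
\end{proposition}

The second result is the Sherali--Adams gap for pairwise independent predicates, applied to the $16$ words of the Hadamard code of length $15$.

\begin{proposition}[\cite{BGMT}]\label{pro:gap}
For all large $t$ there is a system of constraints on $t$ Boolean variables, each on $15$ variables and with $16$ satisfying assignments, such that
\begin{enumerate}
\item every assignment $z$ satisfies a fraction $\val(z)\le2^{-10}$ of the constraints, and
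\item for some $r=\Omega(t)$, there is a linear functional $\tilde{\mathbb E}$ on the functions of degree at most $r$ that is non-negative on conjunctions of at most $r$ literals and equals one on the constant $1$ and on the indicator of each constraint.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:independent}
If $\MS(G)$ shatters an independent set of large enough size $k$, then $\xc(\MT(G))\ge2^{k^{\Omega(1)}}$.
\end{lemma}
\begin{proof}
Take the system of Proposition~\ref{pro:gap}, and put $f=1/16-\val^2$. This function is positive, is at most $1/16$, and has degree at most $30$. For constraint indicators $C,C'$ we have $\tilde{\mathbb E}[(1-C)(1-C')]\ge0$, so $\tilde{\mathbb E}[CC']\ge1$. Hence $\tilde{\mathbb E}f\le-15/16$. If $\bar f$ is $f$ divided by its mean, then $\tilde{\mathbb E}[\bar f+1/t]<0$, so $\deg_+(\bar f+1/t)>r$. By Proposition~\ref{pro:lifting}, the matrix $M$ of $f$ has non-negative rank $2^{\Omega(t)}$. We now find $M$ as a slack matrix of a face of $\MT(G)$.

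Introduce variables $z_{i,y}$ for $i\in[t]$ and $y\in\{0,1\}^\ell$. Take a left copy and a right copy of every conjunction of $15$ literals on distinct variables. There are $t^{O(1)}$ copies, so for some $t=k^{\Omega(1)}$ we can identify them with a subset $U$ of the shattered set. Consider the face on which contradictory conjunctions are non-adjacent.

For $\beta\in(\{0,1\}^\ell)^t$, place the constraint system on the variables $z_{i,\beta_i}$. For $u\in U$, let $p_\beta(u)$ be the fraction of constraints for which $u$ describes one of the $16$ satisfying assignments. The total weight of $U$ is $32$.

Let $H$ be a minimal triangulation on our face. The conjunctions in a clique of $H[U]$ are pairwise consistent, so one assignment satisfies all of them. The clique therefore has weight at most $2\cdot2^{-10}$. In a perfect elimination order of $H[U]$, the later neighbors of each vertex form a clique. Thus
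$$\sum_{\substack{uv\in E(H)\\ u\text{ left},\ v\text{ right}}}p_\beta(u)p_\beta(v)\le32\cdot2^{-9}=\frac1{16}.$$
This is a valid linear inequality for the face.

For $\alpha\in(\{0,1\}^\ell)^t$, set $z_{i,y}=g(\alpha_i,y)$, and let $P\subseteq U$ consist of both copies of each true conjunction. The triangulation that Lemma~\ref{lem:cliques} gives for $P$ lies on the face. For this triangulation the sum above equals $\val(g(\alpha_1,\beta_1),\dots,g(\alpha_t,\beta_t))^2$, so the slack is $M(\alpha,\beta)$. It follows that $\xc(\MT(G))+1\ge2^{\Omega(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound is Proposition~\ref{pro:upper}. For the lower bound, some pair $a,b$ has at least $n^{d-2}$ minimal $a,b$-separators. By the Sauer--Shelah lemma, a family of more than $(n+1)^s$ vertex sets shatters a set of size $s+1$. These separators therefore shatter a set of size $\Omega(d)$, and Lemma~\ref{lem:shatter} applies with $k=\Omega(\sqrt d)$. If it gives a creature, we use Lemmas~\ref{lem:creature} and~\ref{lem:xc}. Otherwise we use Lemma~\ref{lem:independent}.
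\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that exponentially many minimal separators always make weighted minimum fill-in hard. On every class that is either tame or feral, the potential maximal clique framework thus covers all the polynomial cases of this problem, under the circuit assumption of Theorem~\ref{thm:feral}. Our reductions rely on weights, and they say nothing about treewidth or unweighted minimum fill-in.

Three gaps remain. First, for non-negative weights our proof needs $2^{n^{1-o(1)}}$ minimal separators. We do not know whether Theorem~\ref{thm:all} holds with $\FILL(G)$ in place of $\MT(G)$. Second, ordering the switches causes a quasi-polynomial loss in Theorem~\ref{thm:feral}, and it is open whether the reduction can have polynomial size. Third, Theorem~\ref{thm:all} determines the extension complexity only up to a quasi-polynomial. We ask whether $\xc(\MT(G))\ge|\MS(G)|^{\Omega(1)}/n^{O(1)}$ holds for every graph.

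\end{document}
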